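\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\B}{\mathcal B}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\TM}{\mathrm{TM}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\weakto}{\rightharpoonup}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[Extremals via averaging]{Extremals for weighted Trudinger--Moser inequalities via averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

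\begin{abstract}
We prove the existence of extremal functions for the sharp radial Trudinger--Moser inequality on the unit ball of $\R^N$, $N\ge2$, with a general weight $w$ in the Dirichlet energy and the optimal nonlinearity determined by $w$. It suffices that $r|w'/w|^2$ be integrable near $r=0$. This covers the logarithmic weights of Calanchi and Ruf for every $\beta<1$, negative values included, and the double exponential endpoint $\beta=1$. For nonincreasing weights it also suffices that
$\limsup_{r\to0}\frac{r|w'|}{w}\log\log\frac1r<N(N-1)\log\frac N{N-1}$.
This constant is optimal: in the case of equality the supremum can be finite and not attained. We also obtain local maximizers beyond the critical threshold. The concentration level is exceeded by averaging the value of a bubble over its scale.
\end{abstract}
\maketitle

\section{Introduction and main results}

Let $B$ be the unit ball of $\R^N$, $N\ge2$, and let $\omega$ be the area of $\partial B$. Throughout,
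\[
m=N-1,\qquad q=\frac N{N-1},\qquad \alpha_N=N\omega^{1/m},\qquad H=\psi(N)-\psi(1)=1+\frac12+\dots+\frac1{N-1},
\]
where $\psi$ is the digamma function. By the work of Trudinger \cite{Tr} and Moser \cite{Mo}, the integral $\int_Be^{\alpha|u|^q}\dd x$ is bounded on the unit ball of $W^{1,N}_0(B)$ exactly when $\alpha\le\alpha_N$. Compactness fails at $\alpha=\alpha_N$, but Carleson and Chang \cite{CC} proved that an extremal exists. They showed that concentrating sequences give at most $|B|(1+e^H)$ and found a function that gives more. Their theorem was extended to other domains in \cite{St,Fl,Lin}, and to real $N>1$ by Hudson and Leckband \cite{HL}. Li and Sun \cite{LS} recently gave a dual proof and, with computer assistance, proved uniqueness up to sign on the disk.

For a radial weight $w$, let $W^{1,N}_{0,\mathrm{rad}}(B,w)$ be the completion of $C^\infty_{0,\mathrm{rad}}(B)$ in the norm $\|u\|_w=(\int_B|\nabla u|^Nw\dd x)^{1/N}$. Calanchi and Ruf \cite{CR1,CR2} proved the sharp inequalities
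\begin{align}
\sup_{\|u\|_w\le1}\int_B\exp\Big(N\big[(1-\beta)\omega^{1/m}|u|^q\big]^{\frac1{1-\beta}}\Big)\dd x&<\infty,
&w&=\Big(\log\frac1{|x|}\Big)^{\beta m},\label{CRa}\\
\sup_{\|u\|_w\le1}\int_B\exp\Big(Ne^{\omega^{1/m}|u|^q}\Big)\dd x&<\infty,
&w&=\Big(\log\frac e{|x|}\Big)^{m},\label{CRb}
\end{align}
the first for $0\le\beta<1$. Roy \cite{Roy1,Roy2} and Nguyen \cite{Ng} obtained extremals in \eqref{CRa} for small $\beta$; see \cite{XZZ,DOP} for fractional dimensions and Hessian operators. The range $0\le\beta<1$ was settled by de Oliveira \cite{Ol} for $N=2$, and then by de Oliveira, do \'O and Ponciano \cite{ODP} for $N\ge3$. Both papers combine explicit test functions with Nguyen's monotonicity in $\beta$, so the argument is tied to the weights in \eqref{CRa}. To our knowledge, attainment in \eqref{CRb} has remained open.

We show that the existence of extremals depends only on a mild regularity of the weight at the origin. Let $w=w(r)$ be positive and continuous on $(0,1)$, and suppose that
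\[
S(t)=\int_0^tw(e^{-\tau/N})^{-1/m}\dd\tau
\]
is finite for every $t>0$. Put $S_\infty=S(\infty)\in(0,\infty]$ and let $T:[0,S_\infty)\to[0,\infty)$ be the inverse of $S$. If $\|u\|_w\le1$, H\"older's inequality gives $\alpha_N|u(x)|^q\le S(N\log\frac1{|x|})$. We may therefore define
\[
J_{\alpha,w}(u)=\int_Be^{T(\alpha|u|^q)}\dd x,\qquad \TM_w=\sup_{\|u\|_w\le1}J_{\alpha_N,w}(u).
\]
No faster growth than $e^T$ is possible (Remark~\ref{rem:growth}).

\begin{definition}
A weight $w$ as above is \emph{admissible} if it is locally absolutely continuous on some interval $(0,r_0]$ and satisfies one of the following conditions:
\begin{gather}
\int_0^{r_0}\Big|\frac{w'(r)}{w(r)}\Big|^2r\dd r<\infty;\tag{W1}\\
w'\le0\text{ on }(0,r_0)\quad\text{and}\quad
\operatorname*{ess\,lim\,sup}_{r\to0}\frac{r|w'(r)|}{w(r)}\log\log\frac1r<N(N-1)\log\frac N{N-1}.\tag{W2}
\end{gather}
\end{definition}

In the plane, (W1) says that $\log w$ has finite Dirichlet energy near the origin. It requires no monotonicity. Our main result is the following.

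\begin{theorem}\label{thm:main}
For every $N\ge2$ and every admissible weight $w$, the supremum $\TM_w$ is finite and attained. Every maximizing sequence has a strongly convergent subsequence.
\end{theorem}

\begin{corollary}\label{cor:log}
For every $N\ge2$, the following suprema are finite and attained:
\begin{enumerate}
\item the supremum in \eqref{CRa}, for every $\beta\in(-\infty,1)$;
\item the double exponential supremum in \eqref{CRb};
\item for $w=(\log\frac e{|x|})^{\beta m}$ and every real $\beta\ne1$, the supremum
\[
\sup_{\|u\|_w\le1}\int_B\exp\Big(N\big[1+(1-\beta)\omega^{1/m}|u|^q\big]^{\frac1{1-\beta}}\Big)\dd x .
\]
\end{enumerate}
\end{corollary}

Part (1) contains the attainment theorems of \cite{Ol,ODP}. Theorem~\ref{thm:main} applies equally to products of iterated logarithms, for which the growth can be a higher tower of exponentials. Finiteness for a class of convex functions $T$ goes back to an integral inequality of Leckband \cite{Le}; the point here is attainment.

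We follow the two steps of Carleson and Chang. First we bound the concentration level, which is $|B|(1+e^H)$ when $S_\infty=\infty$. Then we have to exceed it. Since $w$ is arbitrary away from the origin, no fixed test function is available. We use instead the Liouville bubble at radius $e^{-A/N}$; for $w=1$, expansions around this bubble appear in \cite{FOR,MM}. Up to small errors, its value exceeds the concentration level by a multiple of a first-order term $g(A)$, which need not have a sign. The new observation is that
\[
\int^{A}g\ \ge\ c_0\log\frac{S(A)}{S'(A)}-O(1),\qquad c_0=c_0(N)>0,
\]
and the right-hand side tends to $+\infty$. Hence some bubble lies above the concentration level.

Our second result concerns supercritical exponents. It is due to Struwe \cite{St} for $N=2$ and $w=1$, and to de Oliveira \cite{Ol} for $N=2$ and the weights in \eqref{CRa} with $0\le\beta<1$, after earlier work with da Silva Paiva for small $\beta$.

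\begin{theorem}\label{thm:local}
Let $w$ be admissible with $S_\infty=\infty$. There is $\alpha^\sharp>\alpha_N$ such that $J_{\alpha,w}$ has a local maximizer on the sphere $\|u\|_w=1$ for every $0<\alpha<\alpha^\sharp$.
\end{theorem}

One might expect $\TM_w$ to be attained whenever it is finite, at least for monotone weights. Our third result shows that this is false, and that the constant in (W2) is the exact threshold.

\begin{theorem}\label{thm:sharp}
For every $N\ge2$ there is a nonincreasing, locally Lipschitz weight $w$ with $S_\infty=\infty$ and
\[
\operatorname*{ess\,lim\,sup}_{r\to0}\frac{r|w'(r)|}{w(r)}\log\log\frac1r=N(N-1)\log\frac N{N-1}
\]
for which $\TM_w$ is finite and not attained.
\end{theorem}

\begin{remark}
All proofs take place on the half-line and are valid for every real $N>1$, with $H=\psi(N)-\psi(1)$. They therefore also cover fractional dimensions. We do not prove uniqueness of the extremals, nor do we improve the numerical bounds of \cite{Ol,ODP,LS}.
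\end{remark}

Section~\ref{sec:upper} proves that $\TM_w$ is finite and bounds the concentration level. Section~\ref{sec:lower} contains the averaging argument and the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:log}. Theorems~\ref{thm:local} and~\ref{thm:sharp} are proved in Sections~\ref{sec:local} and~\ref{sec:sharp}.

\section{An upper bound for the concentration level}\label{sec:upper}

Set $\eta(t)=\alpha_N^{1/q}u(e^{-t/N})$ and $h=\eta'/S'$. Then
\[
\|u\|_w^N=\int_0^\infty|\eta'|^N(S')^{-m}\dd t=\int_0^\infty|h|^N\dd S.
\]
Functions with $\eta'\in C_c^\infty(0,\infty)$ correspond to elements of $C^\infty_{0,\mathrm{rad}}(B)$, and they are dense for this norm. Our space is thus identified with the space of functions $\eta(t)=\int_0^th\dd S$, $h\in L^N(\mathrm dS)$, with $\|\eta\|=\|h\|_{L^N(\mathrm dS)}$. Let $\B$ be its closed unit ball. We call $\int_{t_1}^{t_2}|h|^N\dd S$ the energy of $\eta$ on $(t_1,t_2)$. By H\"older's inequality,
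\begin{equation}\label{holder}
|\eta(t_2)-\eta(t_1)|\le\Big(\int_{t_1}^{t_2}|h|^N\dd S\Big)^{1/N}\big(S(t_2)-S(t_1)\big)^{1/q}.
\end{equation}
In particular, weakly convergent sequences converge locally uniformly, and $|\eta|^q\le S$ on $\B$. For $\eta\in\B$ put
\[
d_\eta(t)=t-T(|\eta(t)|^q)\ge0,\qquad I(\eta)=\int_0^\infty e^{-d_\eta}\dd t=\frac{J_{\alpha_N,w}(u)}{|B|},\qquad M=\sup_\B I.
\]
Let $\eta_\infty=S_\infty^{-1/N}S$, understood as $0$ if $S_\infty=\infty$. Write $d_\infty=d_{\eta_\infty}$ and
\[
\Sigma=I(\eta_\infty)+e^H .
\]
Thus $\Sigma=1+e^H$ when $S_\infty=\infty$. Finally, on a half-line $[t_0,\infty)$ with $t_0$ large, define
\[
\theta=-\log S',\qquad\gamma=\frac{S'}S,\qquad f=|\theta'|+\gamma,\qquad\text{so that}\quad(\log\gamma)'=-(\theta'+\gamma).
\]
Since $\theta'=-rw'(r)/(Nm\,w(r))$ at $r=e^{-t/N}$, the two conditions become
\[
\text{(W1)}\quad\theta'\in L^2(t_0,\infty);\qquad\qquad
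\text{(W2)}\quad\theta'\ge0,\quad\operatorname*{ess\,lim\,sup}_{t\to\infty}\theta'(t)\log t<\log q.
\]
In Sections~\ref{sec:upper}--\ref{sec:local} the weight is admissible, and constants $C$ may depend on $N$ and $w$.

\begin{lemma}\label{lem:weight}
Under {\rm(W1)}, $f\in L^2(t_0,\infty)$. Under {\rm(W2)}, $\gamma=O(1/t)$, and $f=-(\log\gamma)'\le a/\log t$ for $t\ge t_0$, with $t_0$ large and some $a\in(0,\log q)$. In both cases $\gamma\in L^2(t_0,\infty)$, and $\gamma(t)\to0$ and $\int_t^{t+1}f\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Under (W1), integrating $\gamma'=-\gamma\theta'-\gamma^2\le\frac12(\theta'^2-\gamma^2)$ gives $\gamma\in L^2$. Then $\gamma'\in L^1$, so $\gamma\to0$. Under (W2), $S$ is concave on $[t_0,\infty)$, so $S(t)\ge(t-t_0)S'(t)$. The remaining assertions follow.
\end{proof}

We estimate the sublevel sets of $d_\eta$, as Moser \cite{Mo} did for $w=1$. The constant in (W2) comes from the factor $m$ in the next lemma.

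\begin{lemma}\label{lem:two}
For each $v\in(0,1)$ there is $C_v$ with the following property. Let $\eta\in\B$ and $0<t_1<t_2$, with $\eta(t_i)\ne0$, and put
\[
x=1-\frac{S(t_1)}{S(t_2)}=1-e^{-\int_{t_1}^{t_2}S'/S},\qquad
\kappa_i=\log\frac{S(t_i)}{|\eta(t_i)|^q}=\int_{t_i-d_\eta(t_i)}^{t_i}\frac{S'}S .
\]
If $m\kappa_1\le vx$, then $x\le C_v\kappa_2$.
\end{lemma}

\begin{proof}
Let $\eps$ be the energy on $(t_1,\infty)$. By \eqref{holder}, $1-\eps\ge e^{-m\kappa_1}$, so $\eps\le m\kappa_1\le vx$. Applying \eqref{holder} on $(0,t_1)$ and on $(t_1,t_2)$, and then Young's inequality to the first product, we get
\[
1-\frac{\kappa_2}q\le\frac{|\eta(t_2)|}{S(t_2)^{1/q}}\le(1-\eps)^{1/N}(1-x)^{1/q}+\eps^{1/N}x^{1/q}\le1-x\,\Psi\Big(\frac\eps x\Big),
\]
where $\Psi(s)=s/N+1/q-s^{1/N}$. This function is positive and decreasing on $[0,1)$, so $C_v=1/(q\Psi(v))$ works.
\end{proof}

\begin{lemma}\label{lem:level}
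There are $K,L_0\ge1$, $b\in(0,1)$ and bounded sets $\mathcal E_L\subset[0,\infty)$, $L\ge L_0$, with $|\mathcal E_L|\le Ce^{bL}$, such that $\{d_\eta\le L\}\setminus\mathcal E_L$ has diameter at most $KL$ for every $\eta\in\B$. Consequently,
\begin{equation}\label{tail}
|\{d_\eta\le L\}|\le Ce^{bL},\qquad\int_{\{d_\eta\ge L\}}e^{-d_\eta}\dd t\le Ce^{-(1-b)L}\qquad(\eta\in\B,\ L\ge0),
\end{equation}
and $M<\infty$.
\end{lemma}

\begin{proof}
The consequences follow from the first assertion and the layer cake formula. In each case we define $\mathcal E_L$ and suppose that $t_1,t_2\notin\mathcal E_L$ satisfy $d_\eta(t_i)\le L$ and $t_2-t_1>KL$. We then contradict Lemma~\ref{lem:two}.

Assume (W1). Let $\mathcal E_L$ be the union of $[0,t_0+KL]$ and the set of larger $t$ with $\int_{t-KL}^{t+KL}f>1$. It is bounded, and Chebyshev's inequality gives $|\mathcal E_L|\le t_0+KL+(2KL)^2\|f\|_2^2$. On $[t_i-KL,t_i+KL]$ we have $e^{-1}\le\gamma/\gamma(t_i)\le e$. With $\Gamma=\max_i\gamma(t_i)$, it follows that
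\[
\kappa_i\le eL\Gamma,\qquad\int_{t_1}^{t_2}\gamma\ge\frac{KL\Gamma}e,\qquad\frac{KL\Gamma}e\le1 .
\]
Hence $x\ge KL\Gamma/(2e)$ and $\kappa_i\le2e^2x/K$. For large $K$ this contradicts Lemma~\ref{lem:two} with $v=\frac12$.

Assume (W2). Choose $b<1$ with $\sigma=a/b<\log q$, and let $\mathcal E_L=[0,e^{bL}+L]$. On $[e^{bL},\infty)$ we have $0\le-(\log\gamma)'\le\sigma/L$ and $\gamma\le Ce^{-bL}$. Therefore
\[
\kappa_i\le L\gamma(t_i)\frac{e^\sigma-1}\sigma,\qquad
\int_{t_1}^{t_2}\gamma\ge\max\Big\{L\gamma(t_1)\frac{1-e^{-K\sigma}}\sigma,\ KL\gamma(t_2)\Big\}.
\]
For fixed $K$, this maximum tends to zero as $L\to\infty$. Thus
\[
\frac{m\kappa_1}x\le(1+o(1))\frac{m(e^\sigma-1)}{1-e^{-K\sigma}},\qquad
\frac{\kappa_2}x\le(1+o(1))\frac{e^\sigma-1}{K\sigma}.
\]
Now $m(e^\sigma-1)<m(q-1)=1$. Fix $v$ between these two numbers, then take $K$ large, and then $L_0$ large. This again contradicts Lemma~\ref{lem:two}.
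\end{proof}

The following inequality goes back to \cite{CC}; see \cite{HL} for real $N$. We include a short entropy proof, in the spirit of the duality in \cite{LS}.

\begin{lemma}\label{lem:CC}
Let $V$ be absolutely continuous on $[0,\infty)$ and eventually constant, with $V(0)=0$ and $V'\in L^N$. Then
\[
\log\int_0^\infty e^{qV-t}\dd t\le H+\frac1m\int_0^\infty|V'|^N\dd t .
\]
\end{lemma}

\begin{proof}
Let $Z=\int_0^\infty e^{qV-t}\dd t$, $\rho=e^{qV-t}/Z$ and $P(t)=\int_t^\infty\rho$. Integration by parts gives
\[
\log Z=\int_0^\infty(qV-t-\log\rho)\rho\dd t=\int_0^\infty(qV'P-P-\rho\log\rho)\dd t .
\]
Use $qV'P\le\frac1m|V'|^N+P^q$, and then $-y-\rho\log\rho\le-\rho-\rho\log y$ with $y=P-P^q$. We obtain
\[
\log Z-\frac1m\int_0^\infty|V'|^N\le-1-\int_0^1\log(s-s^q)\dd s=\sum_{j\ge1}\frac m{j(j+m)}=H.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:cc}
Let $\eta_n\in\B$ and $\eta_n\weakto\eta$. Then either $I(\eta_n)\to I(\eta)$, or $\eta=\pm\eta_\infty$ and $\limsup_nI(\eta_n)\le\Sigma$.
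\end{proposition}

\begin{proof}
Write $d_n=d_{\eta_n}$. Suppose that the first alternative fails. By Fatou's lemma, $\limsup I(\eta_n)>I(\eta)$, and we pass to a subsequence realizing this upper limit. Each set $\{d_n\le L\}$ is bounded. If these sets were bounded uniformly in $n$ for every $L$, then \eqref{tail} and locally uniform convergence would give $\lim I(\eta_n)\le I(\eta)$. So, along a further subsequence, there are $A_n\to\infty$ with $d_n(A_n)$ bounded. By Lemma~\ref{lem:level}, for every large $L$ and $R=KL$,
\begin{equation}\label{split}
\lim_nI(\eta_n)\le I(\eta)+\limsup_n\int_{A_n-R}^{A_n+R}e^{-d_n}\dd t+Ce^{-(1-b)L}.
\end{equation}

Since $\gamma\to0$, we have $|\eta_n(A_n)|/S(A_n)^{1/q}\to1$. We may assume that $\eta_n(A_n)>0$. The functional $h\mapsto S(A_n)^{-1/q}\int_0^{A_n}h\dd S$ has norm one on $L^N(\mathrm dS)$. Its value at $h_n=\eta_n'/S'$ tends to $1$, and its value at the unit vector $k_n=S(A_n)^{-1/N}\one_{(0,A_n)}$ is $1$. Uniform convexity gives $\|h_n-k_n\|\to0$, and so $\eta=\eta_\infty$.

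It remains to show that the middle term in \eqref{split} is at most $e^H$. Put $\gamma_n=\gamma(A_n)$ and define $V_n$ and $D_n$ by
\[
|\eta_n(A_n+y)|=S(A_n)^{1/q}\big(1+\gamma_nV_n(y)\big),\qquad D_n=\int_{-R}^R|V_n'|^N\dd y .
\]
By Lemma~\ref{lem:weight}, uniformly for bounded $y$,
\begin{equation}\label{flat}
S'(A_n+y)=(1+o(1))S'(A_n),\qquad S(A_n+y)=S(A_n)\big(1+\gamma_n(y+o(1))\big).
\end{equation}
Hence $V_n(0)$ is bounded, and the energy on $(A_n-R,A_n+R)$ is $(1+o(1))\gamma_nD_n$. By \eqref{holder} and Bernoulli's inequality, the energy on $(0,A_n-R)$ is at least
\[
\frac{|\eta_n(A_n-R)|^N}{S(A_n-R)^m}\ge\big(1+N\gamma_nV_n(-R)\big)\big(1+\gamma_n(mR+o(1))\big).
\]
The total energy is at most one, so
\[
(1+o(1))D_n+(1+o(1))NV_n(-R)+mR\le o(1).
\]
On $[-R,R]$ we have $|V_n|\le C+R^{1/q}D_n^{1/N}$. It follows that $D_n$ and $V_n$ are bounded. Then $D_n/m\le-qV_n(-R)-R+o(1)$, and \eqref{flat} gives $d_n(A_n+y)=y-qV_n(y)+o(1)$ on $[-R,R]$. Apply Lemma~\ref{lem:CC} to $V_n(\cdot-R)-V_n(-R)$, continued by a constant after $2R$. This gives
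\[
\int_{-R}^Re^{qV_n-y}\dd y\le\exp\Big(qV_n(-R)+R+H+\frac{D_n}m\Big)\le e^{H+o(1)}.
\]
Letting $L\to\infty$ in \eqref{split} completes the proof.
\end{proof}

\section{A lower bound by averaging}\label{sec:lower}

In this section we prove that $M>\Sigma$.

\begin{definition}
Let $z(y)=(1+e^{y/m})^{-1}$. The \emph{bubble at depth} $A>0$ is the function of norm one
\[
\eta_A(t)=\Big(\int_0^\infty z(\tau-A)^N\dd S(\tau)\Big)^{-1/N}\int_0^tz(\tau-A)\dd S(\tau).
\]
\end{definition}

The normalizing integral converges because $S'(t)=e^{o(t)}$. Put
\[
G=m\log(1-z),\qquad\phi_0=qG+H .
\]
Then $G'=z$, $G(y)-y\to0$ as $y\to-\infty$, and $|\phi_0(y)|\le q|y|+C$. Let $Y_1,Y_2$ be real random variables with
\[
\Prob(Y_1>y)=z(y)^m,\qquad\Prob(Y_2>y)=z(y)^N .
\]
The density of $Y_1$ is $z^m(1-z)=e^{qG-y}\le e^{-|y|/N}$. Set $U=\phi_0(Y_1)$ and
\[
k(\tau)=\Prob(U>\tau)-\Prob(Y_2>\tau),\qquad c_0=\int_\R\tau k(\tau)\dd\tau,\qquad c_1=\frac{q(q-1)}2\Var G(Y_1).
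\]
Note that $|k(\tau)|\le Ce^{-|\tau|/N}$.

\begin{lemma}\label{lem:const}
We have $\E G(Y_1)=\E Y_2=\E U=-mH$, $\int_\R k=0$ and $0<c_0<c_1$.
\end{lemma}

\begin{proof}
Let $Z$ have the beta distribution $\Prob(Z<s)=s^a$ on $(0,1)$. Then $\log(1-Z)$ has mean $\psi(1)-\psi(a+1)$ and variance $\psi'(1)-\psi'(a+1)$. Also, $\log\frac{1-Z}Z$ has mean $\psi(1)-\psi(a)$ and variance $\psi'(1)+\psi'(a)$. Apply this to $Z=z(Y_1)$ with $a=m$, and to $Z=z(Y_2)$ with $a=N$, noting that $y=m\log\frac{1-z(y)}{z(y)}$. We obtain the stated means, and
\[
\Var G(Y_1)=m^2\big(\psi'(1)-\psi'(N)\big),\qquad\Var Y_2=m^2\big(\psi'(1)+\psi'(N)\big).
\]
Thus $\int k=\E U-\E Y_2=0$ and $2c_0=\Var U-\Var Y_2$. Explicitly,
\[
2c_0=(2N-1)\psi'(1)-(2N^2-2N+1)\psi'(N),\qquad
2(c_1-c_0)=m\big[(2N-1)\psi'(N)-\psi'(1)\big].
\]
Recall that $\psi'(x)=\int_0^\infty\frac{se^{-xs}}{1-e^{-s}}\dd s$. The function $s/(1-e^{-s})$ increases and $s/(2\sinh\frac s2)$ decreases. After rescaling $s$, this shows that $x\psi'(x)$ is strictly decreasing and $(x-\frac12)\psi'(x)$ is strictly increasing for $x\ge1$. Hence
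\[
\frac{\psi'(1)}{2N-1}<\psi'(N)<\frac{\psi'(1)}N .
\]
The first inequality gives $c_1>c_0$. The second gives $2c_0>(1-\frac1N)\psi'(1)>0$.
\end{proof}

Let $\lambda>0$ be a small number depending only on $N$, to be fixed in the next proof. Increase $t_0$ so that $\int_t^{t+1}f\le\lambda$ for $t\ge t_0$. For $t<t_0$, set $\theta(t)=\theta(t_0)$ and $f(t)=0$. For $A\ge t_0$ define
\begin{gather*}
\vartheta_A(\tau)=\theta(A+\tau)-\theta(A),\qquad
\delta(A)=e^{-\lambda A}+\int_\R e^{-\lambda|\tau|}f(A+\tau)\dd\tau,\\
g(A)=\int_\R k\,\vartheta_A\dd\tau+c_1\gamma(A).
\end{gather*}
Then $\delta(A)\to0$ as $A\to\infty$, and
\begin{equation}\label{small}
|\vartheta_A(\tau)|\le\min\big\{\lambda(1+|\tau|),\ \delta(A)e^{\lambda|\tau|}\big\},\qquad\gamma(A)\le e^{2\lambda}\delta(A).
\end{equation}

\begin{lemma}\label{lem:expand}
For all large $A$ we have $d_{\eta_A}(A)\le C$ and, for every $R\in[0,A]$,
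\[
\int_{A-R}^\infty e^{-d_{\eta_A}}\dd t\ge e^H\big(1+g(A)\big)-C\delta(A)^2-Ce^{-R/(2N)} .
\]
\end{lemma}

\begin{proof}
Write $\vartheta,\delta,\gamma$ for $\vartheta_A,\delta(A),\gamma(A)$. We denote by $O_*(\delta^j)$ a quantity bounded by $C\delta^je^{C_0\lambda|y|}$. Here $C$ is independent of $A$ and $y$, and $C_0\ge2q$ depends only on $N$. Only finitely many such bounds occur, and we fix $\lambda$ so that $C_0\lambda\le1/(8N)$ in all of them. We work in the window
\[
|y|\le r:=4N\log\frac1\delta .
\]
There $O_*(\delta)=O(\delta^{1/2})$. Also $r\le4N\lambda A\le A/(4q)$, so $A+y$ and $A+\phi_0(y)-1$ exceed $t_0$ when $A$ is large.

Introduce the kernels
\[
\chi_y(\tau)=z(\tau)\one_{\{\tau<y\}}-\one_{\{\tau<0\}},\qquad\chi(\tau)=z(\tau)^N-\one_{\{\tau<0\}} .
\]
We have $|\chi_y|\le1$, $|\chi_y(\tau)|\le e^{-|\tau|/N}$ for $|\tau|>|y|$, and $|\chi(\tau)|\le Ne^{-|\tau|/N}$. Moreover,
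\begin{equation}\label{kernels}
\int_\R\chi_y=G(y),\qquad\int_\R\chi=\E Y_2=-mH,\qquad\E\chi_{Y_1}(\tau)=\chi(\tau).
\end{equation}
The two integrals that define $\eta_A(A+y)$ can be written as
\[
\int_0^{A+y}z(t-A)\dd S=S(A)(1+\gamma\xi),\qquad\int_0^\infty z(t-A)^N\dd S=S(A)(1+\gamma\xi_*),
\]
where
\[
\xi=\int_{-A}^\infty\chi_y(\tau)\frac{S'(A+\tau)}{S'(A)}\dd\tau,\qquad
\xi_*=\int_{-A}^\infty\chi(\tau)\frac{S'(A+\tau)}{S'(A)}\dd\tau .
\]
For $A+\tau\ge t_0$, the quotient equals $e^{-\vartheta(\tau)}=1-\vartheta(\tau)+O(\delta^2e^{3\lambda|\tau|})$, by \eqref{small}. The range $A+\tau<t_0$ contributes at most $Ce^{-A/N}/S'(A)\le Ce^{(\lambda-1/N)A}\le C\delta^2$. Its contribution to the integrals of $\chi_y(1-\vartheta)$ and $\chi(1-\vartheta)$ over $\R$ is also $O(\delta^2)$. Hence
\[
\xi=G(y)-\int_\R\chi_y\vartheta+O_*(\delta^2),\qquad\xi_*=-mH-\int_\R\chi\vartheta+O(\delta^2).
\]
By Taylor's formula, $\eta_A(A+y)^q=S(A)(1+\gamma\xi)^q(1+\gamma\xi_*)^{1-q}=S(A)(1+\gamma\,\Xi)$, with
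\[
\Xi=q\xi-(q-1)\xi_*+\frac{q(q-1)}2\gamma(\xi-\xi_*)^2+O_*(\delta^2).
\]
For every real $y$, define
\[
\phi_1(y)=\int_0^{\phi_0(y)}\vartheta+\int_\R\big[(q-1)\chi-q\chi_y\big]\vartheta+\frac{q(q-1)}2\gamma\big(G(y)+mH\big)^2 .
\]
Then $\phi_1=O_*(\delta)$ on $\R$. Since $(q-1)m=1$, the preceding formulas give, in the window,
\[
\Xi=\int_0^{\phi_0}e^{-\vartheta}\dd\tau+\phi_1+O_*(\delta^2).
\]
On the other hand, $S(A+\phi)=S(A)(1+\gamma\int_0^\phi e^{-\vartheta})$ when $A+\phi\ge t_0$, and $e^{-\vartheta}=1+O_*(\delta)$ on $[\phi_0-1,\phi_0+1]$. So the equation $S(A+\phi)=\eta_A(A+y)^q$ has the solution $\phi=\phi_0+\phi_1+O_*(\delta^2)$. In other words,
\[
-d_{\eta_A}(A+y)=\phi_0(y)-y+\phi_1(y)+O_*(\delta^2)\qquad(|y|\le r).
\]
Taking $y=0$ proves the first assertion.

The function $e^{\phi_0-y}$ is $e^H$ times the density of $Y_1$. Use $e^s\ge1+s$ and integrate over $-\min\{R,r\}\le y\le r$. For $s\ge0$ we have $\int_{|y|>s}(1+|\phi_1|)e^{-|y|/N}\dd y\le Ce^{-s/(2N)}$, and $e^{-r/(2N)}=\delta^2$. Therefore
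\[
\int_{A-R}^\infty e^{-d_{\eta_A}}\dd t\ge e^H\big(1+\E\phi_1(Y_1)\big)-C\delta^2-Ce^{-R/(2N)} .
\]
Finally, \eqref{kernels} and Lemma~\ref{lem:const} give
\[
\E\phi_1(Y_1)=\int_\R\big[\Prob(U>\tau)-\one_{\{\tau<0\}}-\chi(\tau)\big]\vartheta(\tau)\dd\tau+c_1\gamma=g(A).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:average}
For $t_0\le A_1<A_2$,
\[
\int_{A_1}^{A_2}g(A)\dd A\ge c_0\log\frac{\gamma(A_1)}{\gamma(A_2)}-C\big(\delta(A_1)+\delta(A_2)\big).
\]
\end{lemma}

\begin{proof}
For each $\tau$,
\[
\int_{A_1}^{A_2}\vartheta_A(\tau)\dd A=\int_0^\tau\big[\theta(A_2+s)-\theta(A_1+s)\big]\dd s
=\tau\big[\theta(A_2)-\theta(A_1)\big]+\int_0^\tau(\vartheta_{A_2}-\vartheta_{A_1})\dd s .
\]
Integrate against $k$ and use \eqref{small}. This gives
\[
\int_{A_1}^{A_2}g=c_0\big[\theta(A_2)-\theta(A_1)\big]+c_1\log\frac{S(A_2)}{S(A_1)}+O\big(\delta(A_1)+\delta(A_2)\big).
\]
The claim follows, because $c_1>c_0$, $S$ is increasing and $\theta+\log S=-\log\gamma$.
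\end{proof}

\begin{proposition}\label{prop:gap}
There are arbitrarily large $A$ with $I(\eta_A)>\Sigma$. In particular, $M>\Sigma$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:level}, $d_\infty(t)\to\infty$, whereas $d_{\eta_A}(A)\le C$. So $\eta_A(A)\ge\eta_\infty(A)$ for large $A$. The quotient $\eta_A/S$ is nonincreasing, because $z$ is, and $\eta_\infty/S$ is constant. Hence $\eta_A\ge\eta_\infty$ on $[0,A]$. Combining this with Lemma~\ref{lem:expand}, we obtain
\begin{equation}\label{lower}
I(\eta_A)\ge\Sigma+e^Hg(A)-C\delta(A)^2-C\Lambda(A),
\end{equation}
where
\[
\Lambda(A)=\min_{0\le R\le A}\Big\{\int_{A-R}^\infty e^{-d_\infty}\dd t+e^{-R/(2N)}\Big\}.
\]
The function $\Lambda$ is positive and nonincreasing, and it tends to zero.

Suppose that $I(\eta_A)\le\Sigma$ for all large $A$. Then $g\le C(\delta^2+\Lambda)$. We integrate this and apply Lemma~\ref{lem:average}. Under (W1), $\delta$ is square integrable, by Young's convolution inequality. Under (W2), $f=-(\log\gamma)'$ is bounded and nonnegative, so
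\[
\int_{A_1}^{A_2}\delta\le C+C\log\frac{\gamma(A_1)}{\gamma(A_2)} .
\]
Since $\delta\to0$, the integral of $\delta^2$ can then be absorbed. In both cases, for all large $A_1<A_2$,
\begin{equation}\label{contr}
\log\frac{\gamma(A_1)}{\gamma(A_2)}\le C+C\int_{A_1}^{A_2}\Lambda .
\end{equation}
As $\gamma\to0$, we reach a contradiction once we show that $\Lambda$ is integrable at infinity.

If $S_\infty=\infty$, then $d_\infty(t)=t$, and the choice $R=A/2$ shows that $\Lambda$ decays exponentially.

Let $S_\infty<\infty$, and put $\ell(t)=\log(S_\infty/S(t))=\int_t^\infty\gamma$. By \eqref{contr}, $\gamma\ge\gamma(t)/C$ on $[t,t+1/\Lambda(t)]$. Hence $\gamma/\ell\le C\Lambda$ for large $t$. The definition of $\eta_\infty$ gives $\ell(t-d_\infty(t))=q\,\ell(t)$. Thus, if $A$ is large and $t-d_\infty(t)\ge A$,
\[
\log q=\int_{t-d_\infty(t)}^t\frac\gamma\ell\le C\Lambda(A)\,d_\infty(t).
\]
Put $L=\Lambda(A)^{-1/2}$ and let $t\ge A+L$. Either $t-d_\infty(t)<A$, or $d_\infty(t)\ge L^2(\log q)/C$. In both cases $d_\infty(t)\ge L$ when $A$ is large. By \eqref{tail}, and with $R=L$,
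\[
\Lambda(A+2L)\le Ce^{-(1-b)L}+e^{-L/(2N)}\le\tfrac14\Lambda(A).
\]
Start from a large $a_0$ and set $a_{j+1}=a_j+2\Lambda(a_j)^{-1/2}$. Then $\Lambda(a_j)\le4^{-j}\Lambda(a_0)$, and
\[
\int_{a_0}^\infty\Lambda\le2\sum_{j\ge0}\Lambda(a_j)^{1/2}<\infty .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:level} gives $\TM_w=|B|M<\infty$. Let $(\eta_n)\subset\B$ be a maximizing sequence, and pass to a subsequence with $\eta_n\weakto\eta$. Since $M>\Sigma$, Proposition~\ref{prop:cc} yields $I(\eta)=M$. We have $\eta\ne0$, because $I(0)=1<M$. If $\|\eta\|<1$, then $\eta/\|\eta\|$ would give a larger value. So $\|\eta\|=1$, and uniform convexity gives $\eta_n\to\eta$ strongly.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:log}]
All these weights satisfy $|w'/w|\le C/(r\log\frac1r)$ near the origin, so (W1) holds. In the three cases, $S(t)$ equals
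\[
\frac N{1-\beta}\Big(\frac tN\Big)^{1-\beta},\qquad N\log\Big(1+\frac tN\Big),\qquad\frac N{1-\beta}\Big[\Big(1+\frac tN\Big)^{1-\beta}-1\Big].
\]
Inverting, we see that the stated functional is $J_{\alpha_N,w}$ in case (1), and $e^NJ_{\alpha_N,w}$ in cases (2) and (3).
\end{proof}

\begin{remark}\label{rem:growth}
Suppose that $\Phi\ge0$ and $\Phi(s)e^{-T(s)}\to\infty$ as $s\to S_\infty$. The functions $\eta=S(A)^{-1/N}\min\{S,S(A)\}$ belong to $\B$ and satisfy
\[
\int_0^\infty\Phi(\eta^q)e^{-t}\dd t\ge\Phi(S(A))\,e^{-T(S(A))}\to\infty .
\]
So the growth $e^T$ is optimal. If $S_\infty=\infty$ and $\mu>1$, this applies to $\Phi(s)=e^{T(\mu s)}$, because $\gamma\to0$. Hence $J_{\alpha,w}$ is unbounded on the unit sphere for every $\alpha>\alpha_N$.
\end{remark}

\section{Local maximizers beyond the critical threshold}\label{sec:local}

Let $S_\infty=\infty$. For $\mu=\alpha/\alpha_N$, write $I_\mu(\eta)=\int_0^\infty e^{T(\mu|\eta|^q)-t}\dd t$.

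\begin{lemma}\label{lem:dom}
For every $v\in(0,1)$, the function $e^{T(vS(t))-t}$ is integrable on $(0,\infty)$.
\end{lemma}

\begin{proof}
If $t\ge t_0+L$ and $t-T(vS(t))\le L$, then $\int_{t-L}^t\gamma\ge\log\frac1v$. Since $\gamma\in L^2$, Chebyshev's inequality shows that the set of such $t$ has measure at most $C_vL^2$. The layer cake formula gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
For $0<\mu<1$, Lemma~\ref{lem:dom} and dominated convergence show that $I_\mu$ is weakly continuous on $\B$. It therefore has a global maximizer, which has norm one by scaling. The case $\mu=1$ is Theorem~\ref{thm:main}.

By that theorem, the set $\mathcal K$ of maximizers of $I_1$ is compact and does not contain $0$. So there are $t_1,c>0$ such that $\nu(\eta):=\max_{[0,t_1]}|\eta|>c$ on $\mathcal K$. The sets
\[
\mathcal U=\{\eta\in\B:\nu(\eta)\ge c\},\qquad\mathcal U_0=\{\eta\in\B:\nu(\eta)=c\}
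\]
are weakly compact. By \eqref{holder}, each $\eta\in\mathcal U$ has energy at least $\eps=c^N/S(t_1)^m$ on $(0,t_1)$, and so
\[
|\eta|\le S(t_1)^{1/q}+(1-\eps)^{1/N}S^{1/q}.
\]
Consequently there are $\mu_1>1$, $v<1$ and $t_2$ such that $\mu_1|\eta|^q\le vS$ on $[t_2,\infty)$ for all $\eta\in\mathcal U$. By Lemma~\ref{lem:dom}, the map $(\mu,\eta)\mapsto I_\mu(\eta)$ is jointly continuous on $[1,\mu_1]\times\mathcal U$, where $\mathcal U$ carries the weak topology.

Since $\mathcal U_0\cap\mathcal K=\varnothing$, we have $\max_{\mathcal U_0}I_1<M$. For $\mu>1$ close to $1$, it follows that
\[
\max_{\mathcal U_0}I_\mu<M\le\max_{\mathcal U}I_\mu .
\]
A maximizer of $I_\mu$ on $\mathcal U$ therefore lies in the open set $\{\nu>c\}$. It has norm one by scaling, so it is a local maximizer on the unit sphere.
\end{proof}

\section{A weight without extremals}\label{sec:sharp}

We now describe weights by functions $\theta$ on $[0,\infty)$, through $w(e^{-t/N})=e^{m\theta(t)}$, and we write $M(\theta)$ for the corresponding supremum. If $\theta$ is Lipschitz and eventually constant, then (W1) holds and $S_\infty=\infty$.

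\begin{lemma}\label{lem:ramp}
Let $\theta$ be Lipschitz, nondecreasing, and constant on $[a,\infty)$. For $K>0$ and $\tau\ge0$, put $\theta^\tau(t)=\theta(t)+K^{-1}\min\{(t-a)_+,\tau\}$. Then $\tau\mapsto M(\theta^\tau)$ is continuous, and
\[
M(\theta^\tau)\ge q^{-K}(\tau-K\log q).
\]
\end{lemma}

\begin{proof}
In the variable $s=S(t)$, the unit ball is the same for all these weights, and
\[
I(\eta)=\int_0^\infty\exp\Big(-\int_{|\eta(s)|^q}^sT'\Big)T'(s)\dd s .
\]
Let $T_\tau$ correspond to $\theta^\tau$. Then $\log T_\tau'=\theta^\tau\circ T_\tau$. For $\tau<\tau'$, the functions $T_\tau$ and $T_{\tau'}$ agree until they reach the value $a+\tau$. From there on, both logarithms lie between $\theta(a)+\tau/K$ and $\theta(a)+\tau'/K$. Thus, for any $\tau$ and $\tau'$,
\[
|\log T'_\tau-\log T'_{\tau'}|\le\eps:=|\tau-\tau'|/K .
\]
If $d_\eta$ is computed with $\theta^\tau$, the value of $I(\eta)$ for $\theta^{\tau'}$ therefore lies between
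\[
e^{-\eps}\int_0^\infty\exp(-e^{\eps}d_\eta)\dd t\qquad\text{and}\qquad e^{\eps}\int_0^\infty\exp(-e^{-\eps}d_\eta)\dd t .
\]
By \eqref{tail}, both bounds converge to $\int_0^\infty e^{-d_\eta}\dd t$ as $\eps\to0$, uniformly in $\eta$. This proves continuity.

For the lower bound, use the weight $\theta^\tau$, put $A=a+\tau$, and take $\eta=S(A)^{-1/N}\min\{S,S(A)\}$. On $[a,A]$, the derivative $S'$ is a constant multiple of $e^{-t/K}$. For $a+K\log q\le t\le A$, this gives
\[
S(A)-S(t-K\log q)\ge q\big(S(A)-S(t)\big).
\]
By the convexity of $s\mapsto s^q$,
\[
\eta(t)^q\ge S(A)-q\big(S(A)-S(t)\big)\ge S(t-K\log q).
\]
Hence $e^{-d_\eta}\ge q^{-K}$ on this interval.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\theta_1=0$ and $M_*=M(\theta_1)+1$. We construct Lipschitz, nondecreasing, eventually constant functions $\theta_n$ with $M(\theta_n)=M_*-\frac1n$. Given $\theta_n$, choose $a_n\ge n+2$ so large that, for the weight $\theta_n$,
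\begin{itemize}
\item $\theta_n$ is constant on $[a_n,\infty)$ and $S(a_n)\ge n$;
\item some $\eta\in\B$ satisfies $\int_0^{a_n}e^{-d_\eta}\dd t\ge M_*-\frac2n$.
\end{itemize}
Apply Lemma~\ref{lem:ramp} with $a=a_n$ and $K=\log a_n/\log q$. It gives $M(\theta_n^\tau)\ge(\tau-\log a_n)/a_n$. By the intermediate value theorem, there is $\tau_n\in(0,(M_*+1)a_n)$ such that $\theta_{n+1}=\theta_n^{\tau_n}$ satisfies $M(\theta_{n+1})=M_*-\frac1{n+1}$.

Let $\theta=\lim\theta_n$. It agrees with $\theta_n$ on $[0,a_n]$, so $S_\infty=\infty$. Its derivative is $\log q/\log a_n$ on $(a_n,a_n+\tau_n)$ and vanishes almost everywhere else. Hence $\theta'\ge0$ and $\operatorname*{ess\,lim\,sup}_{t\to\infty}\theta'(t)\log t=\log q$. These are the required properties of $w$.

The integral $\int_0^{a_n}e^{-d_\eta}\dd t$ depends only on the restrictions of $\eta$ and $\theta$ to $[0,a_n]$. Moreover, replacing $\eta$ by the constant $\eta(a_n)$ after $a_n$ does not increase its norm. The choice of $a_n$ therefore gives $M(\theta)\ge M_*$.

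Now fix any $\eta$ in the unit ball for $\theta$. The same observation gives $\int_0^{a_n}e^{-d_\eta}\dd t\le M_*-\frac1n$. By \eqref{holder}, $|\eta|^q=o(S)$ at infinity. Since $T$ is convex and $T(0)=0$, it follows that $d_\eta(t)\ge t/2$ for large $t$. Thus, for large $n$,
\[
I(\eta)\le M_*-\frac1n+2e^{-a_n/2}<M_* .
\]
We conclude that $M(\theta)=M_*$ and that this value is not attained.
\end{proof}

\end{document}
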